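\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\p{\partial}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Uniqueness for degenerate non-local equations]{On Uniqueness for Non-local Equations with H\"older Jump Rates: The Degenerate Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the martingale problem for a L\'evy-type operator with jump measure $a(t,x,y)\nu(\d y)$ is well posed from every point, with no ellipticity assumption. If $\nu$ has order at most $\alpha$, it suffices that $\sqrt a$ be H\"older continuous in $x$ with exponent $\alpha/2$ for symmetric jumps, $\alpha\leq2$, and with exponent $\alpha/(2-\alpha)$ for general jumps, $\alpha\leq 1$. Both exponents are sharp, and for general jumps with $\alpha>1$ uniqueness fails even for $C^\infty$ rates. Under the same assumptions, continuous viscosity solutions of Bellman equations obey the comparison principle. For Isaacs equations this is false. The main tool is a pointwise commutator inequality for an exponential mollification.
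\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about uniqueness for the non-local Kolmogorov equation
\begin{equation}\label{eq:PDE}
 \p_tu+A_tu=0,\quad u(T)=f,\qquad
 A_t:=b\cdot\nabla+\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2)+L_t,
\end{equation}
for the process behind it, and for the related Bellman equations, when $A_t$ may degenerate in an arbitrary way. The coefficients $b(t,x)\in\mR^d$, $\sigma(t,x)\in\mR^{d\times d}$ and $a(t,x,y)\geq0$ are Borel, $\nu$ is a measure on $\mR^d\setminus\{0\}$, and
\begin{equation}\label{eq:L}
 L_t\varphi(x):=\lim_{r\downarrow0}\int_{|y|>r}\bigl(\varphi(x+y)-\varphi(x)\bigr)a(t,x,y)\,\nu(\d y).
\end{equation}
A solution of the martingale problem from $(t_0,x)$ is a law on c\`adl\`ag paths with $X_{t_0}=x$ under which $\varphi(X_t)-\int_{t_0}^tA_r\varphi(X_r)\,\d r$ is a martingale for all $\varphi\in C_b^\infty(\mR^d)$.

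\medskip

We assume that $b,\sigma,\sqrt a$ are bounded by a constant $\Lambda\geq1$, that $b,\sigma$ are $\Lambda$-Lipschitz in $x$, and that
\begin{equation}\label{eq:A}
 \int(1\wedge|y|^\alpha)\,\nu(\d y)<\infty,\qquad
 \bigl|\sqrt{a(t,x,y)}-\sqrt{a(t,x',y)}\bigr|\leq\Lambda|x-x'|^\theta .
 \tag{{\bf A}}
\end{equation}
The exponents are linked in one of two ways. In the symmetric case,
\begin{equation}\label{eq:S}
 \alpha\in(0,2],\quad\theta=\frac\alpha2,\quad \nu\text{ is even},\quad
 \bigl|\sqrt{a(t,x,y)}-\sqrt{a(t,x,-y)}\bigr|\leq\Lambda|y|^\theta .
 \tag{{\bf S}}
\end{equation}
With no symmetry,
\begin{equation}\label{eq:N}
 \alpha\in(0,1],\qquad\theta=\frac{\alpha}{2-\alpha}.
 \tag{{\bf N}}
\end{equation}
There is no lower bound on $a$, $\nu$ or $\sigma$. The measure $\nu$ may be singular or atomic.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A} and either \eqref{eq:S} or \eqref{eq:N}. Then the martingale problem has exactly one solution from every $(t_0,x)$. The solutions form a strong Markov family, whose transition operators preserve $C_0(\mR^d)$ and the bounded uniformly continuous functions.
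\end{theorem}

Next, for $\lambda>0$ and an open set $\Omega$, consider the Bellman equation
\begin{equation}\label{eq:HJB}
 \lambda u=\sup_{i\in I}\,(A_iu+f_i)\quad\text{in }\Omega .
\end{equation}
We call a family $(A_i)$ of time-independent operators \emph{admissible} if its members satisfy the assumptions of Theorem \ref{thm:main} with the same $\alpha,\theta,\Lambda$, and the measures $(1\wedge|y|^\alpha)\nu_i$ are uniformly bounded and tight on $\mR^d\setminus\{0\}$. A single operator is always admissible. We assume that each $f_i$ is bounded, that $f_i\leq\Lambda$, and that the $f_i$ have a common modulus of continuity.

A (viscosity) subsolution is a bounded upper semicontinuous $u$ on $\mR^d$ such that $\lambda u(x)\leq\sup_i(A_i\varphi+f_i)(x)$ whenever $\varphi\in C_b^\infty$ and $u-\varphi$ has a global maximum at $x\in\Omega$. Supersolutions are bounded and lower semicontinuous, and are defined symmetrically.

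\begin{theorem}\label{thm:comp}
Let $(A_i)$ be admissible, let $u$ be a subsolution of \eqref{eq:HJB}, and let $v$ be a supersolution.
\begin{enumerate}[\rm(a)]
\item If $\Omega$ is bounded, $v$ is continuous and $u\leq v$ outside $\Omega$, then $u\leq v$.
\item If $\Omega=\mR^d$, then $u\leq v$ at every Lebesgue point of $v$. In particular, $u\leq v$ everywhere if $v$ is continuous.
\item If $\Omega=\mR^d$ and the equation is linear, then $u\leq v$ everywhere.
\end{enumerate}
\end{theorem}

The exponents, the symmetry for $\alpha>1$, and the convexity of \eqref{eq:HJB} are all needed.

\begin{theorem}\label{thm:sharp}
There are examples of the following four kinds, with $\sigma=0$, constant $b$, and bounded time-independent $a$.
\begin{enumerate}[\rm(a)]
\item For any $\alpha\in(0,2]$ and $0<\theta<\alpha/2$: an operator on $\mR^2$ satisfying \eqref{eq:A}, with $\nu$ and $a(x,\cdot)$ even, whose martingale problem has two solutions.
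\item For any $\alpha\in(0,1]$ and $0<\theta<\alpha/(2-\alpha)$: an operator on $\mR^2$ satisfying \eqref{eq:A} whose martingale problem has two solutions.
\item An operator on $\mR^3$ of the form
\[
 A\varphi(x)=\p_3\varphi(x)+\int_{|y|\leq1}\bigl(\varphi(x+y)-\varphi(x)-y\cdot\nabla\varphi(x)\bigr)a(x,y)\,\nu(\d y),
\]
with $\int|y|^\alpha\nu(\d y)<\infty$ for all $\alpha>1$ and $\sup_y\|\sqrt{a(\cdot,y)}\|_{C^m}<\infty$ for all $m$, whose martingale problem has two solutions. The conclusion of Theorem \ref{thm:comp}{\rm(c)} also fails for $A$.
\item For any $\alpha\in(1,2]$ and some $d$: an Isaacs equation $u=\sup_i\inf_j(L_{ij}u+f_{ij})$ in $\mR^d$ with infinitely many continuous periodic viscosity solutions. The family $(L_{ij})$ is admissible, with even kernels and rates bounded in every $C^m$. The $f_{ij}$ are uniformly Lipschitz and $\sup_i\inf_jf_{ij}$ is bounded. If $\alpha>3/2$, one can take $d=1$.
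\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $a\geq0$ is bounded in $C^\alpha_x$, $\alpha\leq2$, then $\sqrt a$ is bounded in $C_x^{\alpha/2}$ by Glaeser's inequality. Taking $\alpha=2$, we get well-posedness for every symmetric L\'evy measure $\nu$ and every even rate $a\geq0$ bounded in $C^2_x$. This is the counterpart for jumps of the classical theorem on degenerate diffusions with $C^2$ coefficients \cite{SV}.
\item Condition \eqref{eq:S} also covers operators in divergence form. There $a(t,x,y)=a(t,x+y,-y)$, so the last inequality in \eqref{eq:S} follows from \eqref{eq:A}.
\item Since $a=\sigma=0$ is allowed, the drift cannot be merely H\"older continuous.
\item Two questions are left open. We do not know whether the exceptional null set in Theorem \ref{thm:comp}{\rm(b)} can occur, and we make no claim that continuous solutions of \eqref{eq:HJB} always exist. Also, the $f_{ij}$ in Theorem \ref{thm:sharp}{\rm(d)} are not uniformly bounded (nor need the $f_i$ in Theorem \ref{thm:comp} be). We do not settle Isaacs equations with uniformly bounded costs.
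\end{enumerate}
\end{remark}

Uniqueness for L\'evy-type operators is usually deduced from regularity for \eqref{eq:PDE}, and this is one of the main uses of Schauder estimates. For non-degenerate stable operators with drift, such estimates were proved in \cite{CMP} and, in the whole supercritical range, by Li and Zhao \cite{LZ}. The latter authors point out that their argument extends to regular measures $\nu_{t,x}$ lying between two non-degenerate stable measures. Variable singular kernels are treated in \cite{FR}. For the martingale problem itself see, for example, \cite{Bass,Hoh,KK}. These works rest on ellipticity.

Without ellipticity, the classical route is to write the process as the solution of an SDE with Lipschitz coefficients. State-dependent rates fit this scheme when $a$ is Lipschitz and the jumps have finite variation \cite{Graham}, or when the kernel can be transported to a fixed measure in a Lipschitz way \cite{Tsuchiya}. Kolokoltsov \cite{Kol} treated finite sums of L\'evy generators with sufficiently smooth coefficients. Semi-Dirichlet forms \cite{FU,SW} apply under a square-integrability condition close to \eqref{eq:A} with $\theta=\alpha/2$. They construct a process outside an exceptional set, but give neither uniqueness from a given point nor the Feller property. Kallsen and Kr\"uhner \cite{KK} found analytic symbols that do not determine the law; their jump measures are not of the form \eqref{eq:L} with $a$ bounded.

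For viscosity solutions, comparison is well understood for operators in L\'evy--It\^o form \cite{JK,BI}. Extending it to general $x$-dependent L\'evy measures is a long-standing problem. Mou and \'Swi\k ech \cite{MS} obtained comparison using regularity of the solutions. Guillen, Mou and \'Swi\k ech \cite{GMS} assumed Lipschitz dependence in an optimal transport metric, which covers Lipschitz kernels of order less than one. To our knowledge, for general degenerate rates and order greater than one, both uniqueness in law and comparison were open even for linear equations.

\medskip

Our proof uses no regularity of solutions. We regularize a bounded function by a soft minimum, which lies between mollification and inf-convolution. Like an inf-convolution, it almost commutes with Lipschitz drift and diffusion. Like a mollification, it allows summation by parts in the jump term. The resulting error is absorbed, at every point, by the quadratic term produced by a slightly concave change of the unknown. Several ingredients have predecessors. Commutator estimates go back to DiPerna and Lions \cite{DL}, and their combination with an energy term to Le Bris and Lions \cite{LL}, both in integral norms. Changes of unknown are used in the weak Bernstein method \cite{Barles}, and mollified supersolutions of convex equations in \cite{Krylov}. The heuristic of paying for an inexact coupling by a small change of measure is that of \cite{KS}.

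\medskip

We finish with some notation. For a vector or a vector field $\gamma$, put
\[
 D_\gamma\varphi(x):=\varphi(x+\gamma(x))-\varphi(x),\qquad \Delta_\gamma:=D_\gamma+D_{-\gamma}.
\]
We write $\pi[g]=\int g\,\d\pi$. Fix a smooth $\chi_0$ with $\mathbf 1_{B_1}\leq\chi_0\leq\mathbf 1_{B_2}$. Let $\eta(x)=c_d(1+|x|^2)^{-(d+3)/2}$ have integral one, and set $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ for $\eps\in(0,1]$. Then $\eta$ has a finite second moment, and for $k\geq1$ and $|y|\leq\eps$,
\begin{equation}\label{eq:eta}
 |\nabla^k\eta_\eps|\leq C\eps^{-k}\eta_\eps,\qquad
 |\nabla^k\log\eta_\eps(x)|\leq C|x|^{-k},\qquad
 \eta_\eps(\cdot+y)\leq C\eta_\eps .
\end{equation}

\section{Commutator inequalities}

In this section time is frozen and omitted.

\subsection{Exponential mollification and Lipschitz displacements}

For $K\geq1$ and a Borel function $V$ with $|V|\leq M$, define
\[
 Z(x):=\int\e^{-KV(z)}\eta_\eps(z-x)\,\d z,\quad
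 \cR V:=-\frac1K\log Z,\quad
 \pi_x(\d z):=\frac{\e^{-KV(z)}\eta_\eps(z-x)}{Z(x)}\,\d z .
\]
The derivatives of $\cR V$ are bounded in terms of $d,K,M,\eps$ only. Jensen's inequality, applied under $\pi_x$ and under $\eta_\eps$, gives the first two of the bounds
\begin{equation}\label{eq:jensen}
 \pi_x[V]\leq\cR V(x)\leq V*\eta_\eps(x),\qquad
 \pi_x(\d z)\leq\e^{2KM}\eta_\eps(z-x)\,\d z .
\end{equation}

\begin{lemma}\label{lem:lip}
Let $\gamma:\mR^d\to\mR^d$ have Lipschitz constant $\ell\leq1/2$. Then, with $C_d$ depending only on $d$,
\[
 D_\gamma\cR V(x)\leq\pi_x[D_\gamma V]+\frac{C_d\ell}K,\qquad
 \Delta_\gamma\cR V(x)\leq\pi_x[\Delta_\gamma V]+\frac{C_d\ell^2}K .
\]
\end{lemma}

\begin{proof}
For $|\tau|\leq1$ and almost every $z$, let
\[
 j_\tau(z):=\log\frac{\eta_\eps\bigl(z-x+\tau(\gamma(z)-\gamma(x))\bigr)}{\eta_\eps(z-x)}+\log\det\bigl(\mathrm{Id}+\tau\nabla\gamma(z)\bigr).
\]
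The argument in the numerator has length at least $|z-x|/2$. Hence \eqref{eq:eta} gives $|\p_\tau j_\tau|\leq C_d\ell$ and $|\p_\tau^2j_\tau|\leq C_d\ell^2$. As $j_0=0$, we get $|j_1|\leq C_d\ell$ and $|j_1+j_{-1}|\leq C_d\ell^2$. The bi-Lipschitz change of variables $z\mapsto z\pm\gamma(z)$ and Jensen's inequality yield
\[
 D_{\pm\gamma}\cR V(x)=-\frac1K\log\pi_x\bigl[\e^{-KD_{\pm\gamma}V+j_{\pm1}}\bigr]
 \leq\pi_x[D_{\pm\gamma}V]-\frac1K\pi_x[j_{\pm1}].
\]
Both claims follow.
\end{proof}

\subsection{Jumps with H\"older rates}

The next lemma is the heart of the paper. It deals with one jump $y$ at a time, which is why no structure of $\nu$ is needed. For $\delta>0$, set
\[
 \cE(x,y):=a(x,y)D_y\cR V(x)-\pi_x\Bigl[a(\cdot,y)\bigl(D_yV+\delta|D_yV|^2\bigr)\Bigr].
\]

\begin{lemma}[Jump commutator inequality]\label{lem:jump}
Assume \eqref{eq:A}. There is $C=C(d,\alpha,\Lambda,K,M,\delta)$, independent of $\eps$, such that
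\begin{alignat*}{2}
 \cE(x,y)+\cE(x,-y)&\leq C\bigl(\eps^{2\theta}\wedge|y|^\alpha\bigr)&\quad&\text{under \eqref{eq:S}},\\
 \cE(x,y)&\leq C\bigl(\eps^{2\theta}\wedge|y|^\alpha\bigr)&&\text{under \eqref{eq:N}}.
\end{alignat*}
\end{lemma}

\begin{proof}
We may take $x=0$. Write
\[
 \pi=\pi_0=w\eta_\eps\,\d z,\quad s=\sqrt{a(\cdot,y)},\quad s_0=s(0),\quad
 p_\pm=D_{\pm y}V,\quad\Gamma_\pm=\pi[s^2p_\pm^2],
\]
where $w=\e^{-KV}/Z(0)\in[\e^{-2KM},\e^{2KM}]$. Let $\iota\in(0,1/4)$ be a small parameter. Constants $C_0$ depend only on $d,\alpha,\Lambda,K,M$, while constants $C$ may also depend on $\iota$. At the end we fix $\iota$ so that $C_0\iota\leq\delta$. By Young's inequality, for $\beta,\tilde\beta\geq0$ and $|p|\leq2M$,
\begin{equation}\label{eq:young}
 |(\tilde\beta^2-\beta^2)p|\leq\iota\beta^2p^2+C(\tilde\beta-\beta)^2 .
\end{equation}

\smallskip\noindent\emph{Step 1: large jumps.}
We have $D_y\cR V(0)=-K^{-1}\log\pi[\e^{-Kp_+}]\leq\pi[p_+]$. Since $\pi[(s-s_0)^2]\leq C_0\eps^{2\theta}$, \eqref{eq:young} gives
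\[
 s_0^2D_y\cR V(0)\leq\pi[s^2p_+]+\iota\Gamma_++C\eps^{2\theta}.
\]
Thus $\cE(0,y)\leq C\eps^{2\theta}$ for all $y$. Put $\ell=|y|$ under \eqref{eq:S} and $\ell=|y|^{1/(1+\theta)}$ under \eqref{eq:N}. In both cases $\ell^{2\theta}=|y|^\alpha$, so the lemma holds if $\ell\geq\eps$. From now on $|y|\leq\ell<\eps$, and we must prove the bound $C|y|^\alpha$.

\smallskip\noindent\emph{Step 2: localization to where the rate is almost constant.}
Define $r\geq0$ by $\Lambda(3r)^\theta=\iota s_0$. Let $\chi=\chi_0(\cdot/r)$ if $r\geq2\eps$, and $\chi=0$ otherwise. Put $\varrho(z)=\eps+|z|$. By \eqref{eq:A},
\begin{align}
 s_0^2&\leq(1+4\iota)s^2\quad\text{on }B_{3r},\label{eq:near}\\
 s_0+s(z)&\leq C\varrho(z)^\theta\quad\text{unless $\chi\equiv1$ on }B_\eps(z).\label{eq:far}
\end{align}
For \eqref{eq:far}, note that $r\leq2\varrho(z)$ at such points. It follows that
\[
 g:=s_0^2\chi-s^2=\chi(s_0^2-s^2)-(1-\chi)s^2
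\]
satisfies
\begin{equation}\label{eq:g}
 g\leq4\iota s^2,\qquad|g|\leq Cs\varrho^\theta .
\end{equation}

Split $\eta_\eps=\chi\eta_\eps+\tilde\eta$ in the integral defining $Z(\pm y)$, and translate the variable in the first part only. This gives
\[
 \frac{Z(\pm y)}{Z(0)}=Q_\pm+J_\pm,\qquad
 Q_\pm:=\pi\bigl[\chi\e^{-Kp_\pm}+1-\chi\bigr],\qquad
 J_\pm:=\int wD_{\mp y}\tilde\eta\,\d z .
\]
We have $|\nabla^k\tilde\eta|\leq C_0\eps^{-k}\eta_\eps$ for $k=1,2$, and $D_{\pm y}\tilde\eta(z)=0$ if $\chi\equiv1$ on $B_\eps(z)$. So \eqref{eq:far} and \eqref{eq:eta} imply
\begin{equation}\label{eq:J}
 s_0|J_\pm|\leq C\eps^{\theta-1}|y|\leq C|y|^\theta,\qquad
 s_0^2|J_++J_-|\leq C\eps^{2\theta-2}|y|^2\leq C|y|^{2\theta}.
\end{equation}
Jensen's inequality gives $\log Q_\pm\geq-K\pi[\chi p_\pm]$, and \eqref{eq:near} gives $s_0|Q_\pm-1|\leq C_0\Gamma_\pm^{1/2}$. Both $Q_\pm$ and $Q_\pm+J_\pm$ lie in $[\e^{-2KM},\e^{2KM}]$. Hence
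\[
 \log(Q_\pm+J_\pm)\geq\log Q_\pm+J_\pm-C_0|J_\pm|\,|Q_\pm-1|-C_0J_\pm^2,
\]
and $|\log(Q_\pm+J_\pm)|\leq C_0(|Q_\pm-1|+|J_\pm|)$. We conclude that
\begin{align}
 s_0^2D_{\pm y}\cR V(0)&\leq\pi[s^2p_\pm]+\pi[gp_\pm]-K^{-1}s_0^2J_\pm+\iota\Gamma_\pm+C|y|^{2\theta},\label{eq:basic}\\
 s_0^2|D_{\pm y}\cR V(0)|^2&\leq C_0\Gamma_\pm+C|y|^{2\theta}.\label{eq:square}
\end{align}

\smallskip\noindent\emph{Step 3: the case \eqref{eq:S}.}
Since $p_-=-p_+(\cdot-y)$, summation by parts gives
\[
 \pi[g(p_++p_-)]=-\int p_+\,g\eta_\eps\,D_yw\,\d z-\int p_+\,w(\cdot+y)\,D_y(g\eta_\eps)\,\d z .
\]
As $D_yw=w(\e^{-Kp_+}-1)$, we have $0\leq-p_+D_yw\leq C_0wp_+^2$. Because of this sign, only the upper bound $g\leq4\iota s^2$ matters, and the first term is at most $C_0\iota\Gamma_+$.

For the second term, note that $D_y\chi$ vanishes outside $B_{3r}$. If $\chi\not\equiv0$, then \eqref{eq:near} gives $s_0^2|D_y\chi|\leq Csr^{\theta-1}|y|\leq Cs|y|^\theta$. Also $|D_y(s^2)|\leq C_0(s|y|^\theta+|y|^{2\theta})$. Together with \eqref{eq:g} and $|D_y\eta_\eps|\leq C_0(|y|/\eps)^\theta\eta_\eps$, this yields
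\[
 |D_y(g\eta_\eps)|\leq C\bigl(s|y|^\theta(\varrho/\eps)^\theta+|y|^{2\theta}\bigr)\eta_\eps .
\]
By Young's inequality the second term is at most $\iota\Gamma_++C|y|^{2\theta}$. Adding the two inequalities \eqref{eq:basic} and using \eqref{eq:J}, we obtain
\[
 s_0^2\Delta_y\cR V(0)\leq\pi[s^2(p_++p_-)]+C_0\iota(\Gamma_++\Gamma_-)+C|y|^{2\theta}.
\]
It remains to replace $s$ by $s'=\sqrt{a(\cdot,-y)}$ in the terms belonging to $-y$. We have $|s-s'|\leq\Lambda|y|^\theta$. By \eqref{eq:young} and \eqref{eq:square},
\[
 \bigl|(s'(0)^2-s_0^2)D_{-y}\cR V(0)\bigr|+\bigl|\pi[(s'^2-s^2)p_-]\bigr|\leq C_0\iota\Gamma_-+C|y|^{2\theta}.
\]
Finally $\Gamma_-\leq2\pi[s'^2p_-^2]+C_0|y|^{2\theta}$. Since $2\theta=\alpha$, the claim follows.

\smallskip\noindent\emph{Step 4: the case \eqref{eq:N}.}
Now $\ell^{\theta-1}|y|=\ell^{2\theta}=|y|^\alpha$. By \eqref{eq:J}, $s_0^2|J_+|+|y|^{2\theta}\leq C|y|^\alpha$, so only $\pi[gp_+]$ remains to be estimated in \eqref{eq:basic}. Let
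\[
 \tilde s(z):=\sup_{z'}\bigl(s(z')-\Lambda\ell^{\theta-1}|z-z'|\bigr),\qquad\tilde g:=s_0^2\chi-\tilde s^2 .
\]
Then $s\leq\tilde s\leq\Lambda\wedge(s+\Lambda\ell^\theta)$. By \eqref{eq:young}, $\pi[(g-\tilde g)p_+]\leq\iota\Gamma_++C\ell^{2\theta}$. Moreover
\[
 \tilde g\leq4\iota s^2,\qquad|\tilde g|\leq C\varrho^\theta,\qquad|\nabla\tilde g|\leq C\ell^{\theta-1},
\]
where we used $s_0^2|\nabla\chi|\leq Cr^{\theta-1}$ when $r\geq2\eps$. Hence $\|\nabla(\tilde g\eta_\eps)\|_{L^1}\leq C\ell^{\theta-1}$. Since $0\leq wp_++K^{-1}D_yw\leq C_0wp_+^2$,
\[
 \pi[\tilde gp_+]\leq C_0\iota\Gamma_+-\frac1K\int wD_{-y}(\tilde g\eta_\eps)\,\d z\leq C_0\iota\Gamma_++C\ell^{\theta-1}|y| .
\]
Inserting these bounds in \eqref{eq:basic} finishes the proof.
\end{proof}

\subsection{The smoothing operator}

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$. For $n\geq4\Lambda^2$, define
\[
 A^n\varphi:=nD_{b/n}\varphi+\frac n2\sum_{j=1}^d\Delta_{\sigma_j/\sqrt n}\varphi+\int_{|y|>1/n}D_y\varphi\;a(\cdot,y)\,\nu(\d y).
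\]
This is the generator of a jump process with bounded rates. By Taylor's formula,
\begin{equation}\label{eq:cons}
 \|(A-A^n)\varphi\|_{L^\infty}\leq C\Bigl(n^{-1/2}+\int_{|y|\leq1/n}|y|^\alpha\,\nu(\d y)\Bigr)\|\varphi\|_{C^3}.
\end{equation}
Under \eqref{eq:S} one pairs $y$ with $-y$ here and uses $1+\theta\geq\alpha$. The same computation shows that the limit \eqref{eq:L} exists and is bounded and continuous in $x$.

Given $M\geq1$ and $\kappa\in(0,1)$, put
\[
 \delta:=\frac{\kappa}{4M^2},\qquad\Phi(v):=v-\delta(v+M)^2,\qquad\cS v:=\cR(\Phi(v)).
\]
On $[-M,M]$ we have $v-\kappa\leq\Phi(v)\leq v$ and $1-\kappa\leq\Phi'\leq1$. Below, $\pi_x$ is the measure associated with $V=\Phi(v)$. By \eqref{eq:jensen},
\begin{equation}\label{eq:sandwich}
 \pi_x[v]-\kappa\leq\cS v(x)\leq v*\eta_\eps(x).
\end{equation}
For fixed $K$ and uniformly continuous $f$, \eqref{eq:jensen} also gives
\begin{equation}\label{eq:conc}
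 \sup_x|\pi_x[f]-f(x)|\to0\quad\text{as }\eps\to0,
\end{equation}
uniformly over $|v|\leq M$ and over all $f$ with a given modulus of continuity.

\begin{lemma}\label{lem:key}
Under the assumptions of Theorem \ref{thm:main}, for all $M,\kappa$ there are $K$ and $\eps_0>0$ such that
\begin{equation}\label{eq:key}
 A^n\cS v(x)\leq\pi_x\bigl[\Phi'(v)A^nv\bigr]+\kappa
\end{equation}
for all $\eps\leq\eps_0$, all $n$ and $x$, and all Borel $v$ with $|v|\leq M$. The same $K,\eps_0$ serve for all times, and for all members of an admissible family.
\end{lemma}

\begin{proof}
Let $V=\Phi(v)$, so that $|V|\leq M+1$. For every displacement $\gamma$ we have $D_\gamma V=\Phi'(v)D_\gamma v-\delta|D_\gamma v|^2$ and $|D_\gamma V|\leq|D_\gamma v|$. Thus
\[
 D_\gamma V+\delta|D_\gamma V|^2\leq\Phi'(v)D_\gamma v .
\]
Apply Lemma \ref{lem:lip} to $b/n$ and $\sigma_j/\sqrt n$, and integrate Lemma \ref{lem:jump} over $\{|y|>1/n\}$. We get
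\[
 A^n\cS v(x)\leq\pi_x[\Phi'(v)A^nv]+\frac{C_d\Lambda^2}{K}+C\int\bigl(\eps^{2\theta}\wedge|y|^\alpha\bigr)\nu(\d y).
\]
First choose $K$ so that the middle term is at most $\kappa/2$. This fixes $C$. For every $r>0$ the integral is at most $\int_{|y|\leq r}|y|^\alpha\nu(\d y)+\eps^{2\theta}\nu(|y|>r)$. It therefore tends to zero with $\eps$, uniformly over an admissible family.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Existence is standard. The jump processes generated by $A_t^n$ have uniformly bounded characteristics and tight large jumps, so their laws are tight. By \eqref{eq:cons} and the continuity of $A_t\varphi$ in $x$, every limit point solves the martingale problem.

For uniqueness, fix $T$, $\kappa$ and a uniformly continuous $f$ with $|f|\leq1$. Take $M=1$ and $K$ as in Lemma \ref{lem:key}. By \eqref{eq:sandwich} and \eqref{eq:conc}, we can fix $\eps\leq\eps_0$ with $\cS(\pm f)\geq\pm f-2\kappa$. Let $v_n$ be the bounded Borel solution of
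\[
 v_n(t)=f+\int_t^TA_r^nv_n(r)\,\d r,\qquad 0\leq t\leq T.
\]
It is the expectation of $f$ under the jump process, so $|v_n|\leq1$. The function $\varphi(t):=\cS v_n(t)$ is Lipschitz in $t$ with values in each $C^k$, and its spatial $C^3$ norm is bounded independently of $n$. For almost every $t$ and all $x$, differentiation under the integral gives
\[
 \p_t\varphi(t,x)=\pi_x[\Phi'(v_n)\p_tv_n]=-\pi_x[\Phi'(v_n)A_t^nv_n].
\]
By \eqref{eq:key} and \eqref{eq:cons}, $(\p_t+A_t)\varphi\leq2\kappa$ once $n$ is large.

Let $\mP$ be any solution from $(t_0,x)$, $t_0\leq T$. Using $\varphi$ as a test function, and then \eqref{eq:sandwich},
\[
 \mE f(X_T)\leq\mE\varphi(T,X_T)+2\kappa\leq\varphi(t_0,x)+2\kappa(1+T)\leq v_n(t_0)*\eta_\eps(x)+2\kappa(1+T).
\]
The convolution on the right is linear in $f$. So the same bound for $-f$ gives
\begin{equation}\label{eq:approx}
 \bigl|\mE f(X_T)-v_n(t_0)*\eta_\eps(x)\bigr|\leq2\kappa(1+T).
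\end{equation}
Here $\eps$ and $n$ do not depend on $\mP$ or $(t_0,x)$. As $\kappa$ is arbitrary, all solutions from $(t_0,x)$ have the same one-dimensional marginals. The argument applies equally to any initial law. Uniqueness and the strong Markov property follow from \cite[Theorem 4.4.2]{EK}, applied to the space-time process.

By \eqref{eq:approx}, the map $x\mapsto\mE_{t_0,x}f(X_T)$ is a uniform limit of Lipschitz functions, hence uniformly continuous. If $f\in C_0$, it vanishes at infinity, because the laws of $X_T-x$ are tight uniformly in $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}

We first record that comparison with smooth functions is elementary. Let $\psi_R=1-\chi_0(\cdot/R)$. Admissibility gives $\sup_i\|A_i\psi_R\|_{L^\infty}\to0$ as $R\to\infty$. Let $u$ be a subsolution in $\mR^d$ and $\varphi\in C_b^\infty$. If $B>\operatorname{osc}(u-\varphi)$, then $u-\varphi-B\psi_R$ attains its maximum. Testing there and letting $R\to\infty$, we find that
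\begin{equation}\label{eq:mp}
 \sup_i(A_i\varphi+f_i)\leq\lambda\varphi+\kappa\ \text{ in }\mR^d\quad\Longrightarrow\quad u\leq\varphi+\kappa/\lambda .
\end{equation}

Next, let $\lambda\geq0$ and let $f$ be bounded and uniformly continuous. Suppose that $|w|\leq M$ and $A^nw\leq\lambda w-f+h$ with $h\geq0$. Since $(1-\Phi')f\leq\kappa\sup f^+$, Lemma \ref{lem:key}, \eqref{eq:sandwich} and \eqref{eq:conc} give, for small $\eps$,
\begin{equation}\label{eq:ell}
 A^n\cS w\leq\lambda\cS w-f+C\kappa+\e^{2K(M+1)}\,h*\eta_\eps .
\end{equation}
The constant $C$ depends only on $\lambda$, $M$ and $\sup f^+$. The required smallness of $\eps$ depends on $f$ only through its modulus of continuity.

\begin{lemma}\label{lem:linear}
Let $A$ be a single time-independent operator as in Theorem \ref{thm:main}, $\mu>0$, and $f$ bounded and uniformly continuous. Then $w_n:=(\mu-A^n)^{-1}f$ converges uniformly to a function $G_\mu f$. Every subsolution $u$ and every supersolution $v$ of $\mu u=Au+f$ in $\mR^d$ satisfy $u\leq G_\mu f\leq v$. Moreover, $\mu G_\mu f\to f$ uniformly as $\mu\to\infty$.
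\end{lemma}

\begin{proof}
We have $|w_n|\leq\|f\|_{L^\infty}/\mu$. Fix $\kappa$, and then $K$ and $\eps$ as in \eqref{eq:ell}. By \eqref{eq:ell} with $h=0$ and by \eqref{eq:cons}, both $A\cS w_n$ and $A^m\cS w_n$ are at most $\mu\cS w_n-f+C\kappa$ for all large $n,m$. Now use \eqref{eq:mp}, the maximum principle for the bounded operator $A^m$, and \eqref{eq:sandwich}. We obtain
\[
 \max(u,w_m)\leq w_n*\eta_\eps+C\kappa .
\]
Changing signs gives $\min(v,w_m)\geq w_n*\eta_\eps-C\kappa$. Hence $(w_m)$ is uniformly Cauchy, and its limit lies between $u$ and $v$.

For $f\in C_b^\infty$ we have $|\mu w_n-f|\leq\|A^nf\|_{L^\infty}/\mu$. The last assertion follows by density.
\end{proof}

\begin{lemma}\label{lem:super}
Let $\lambda\geq0$, let $v$ be a supersolution of \eqref{eq:HJB} in $\mR^d$, and let $M=\sup|v|+1$. There is $C$ such that for every $\kappa$, with $K$ as in Lemma \ref{lem:key} and all sufficiently small $\eps$,
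\[
 \sup_i\,(A_i\cS v+f_i)\leq\lambda\cS v+C\kappa\quad\text{in }\mR^d .
\]
\end{lemma}

\begin{proof}
Choose $\eps$ so that \eqref{eq:ell} is available for all pairs $(A_i,f_i)$. Fix $i$ and drop it from the notation. Take Lipschitz functions $g_k\uparrow v$ with $|g_k|\leq M-1$. For $\mu>\|f\|_{L^\infty}$, let
\[
 w=w_{n,k,\mu}:=(\lambda+\mu-A^n)^{-1}(f+\mu g_k).
\]
Then $|w|\leq M$, and \eqref{eq:ell} holds with $h=\mu(w-g_k)^+$.

We let $n$, $k$ and $\mu$ tend to infinity, in this order. Since $v\geq g_k$, the function $v$ is a supersolution of $(\lambda+\mu)v=Av+f+\mu g_k$. By Lemma \ref{lem:linear}, $w\to w_{k,\mu}\leq v$ uniformly as $n\to\infty$. In the limit $h\leq\mu(v-g_k)$, so $h*\eta_\eps\to0$ pointwise as $k\to\infty$. Meanwhile $w_{k,\mu}$ increases to some $w_\mu\leq v$. By Lemma \ref{lem:linear} again, $\liminf_{\mu\to\infty}w_\mu\geq g_k$ for every $k$. Thus $w_\mu\to v$ pointwise.

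Under bounded pointwise convergence of $w$, the function $\cS w$ and all its derivatives converge boundedly and locally uniformly. Using also \eqref{eq:cons}, we can therefore pass to the limit in \eqref{eq:ell} at each of the three stages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Part (c) is contained in Lemma \ref{lem:linear}. For (b), Lemma \ref{lem:super}, \eqref{eq:mp} and \eqref{eq:sandwich} give $u\leq v*\eta_\eps+C\kappa$ for all small $\eps$. Let $\eps\to0$ at a Lebesgue point of $v$, and then let $\kappa\to0$.

For (a), suppose that $m:=\sup(u-v)>0$. The set $F=\{u-v\geq m/2\}$ is a compact subset of $\Omega$. Take $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $F$. Put
\[
 \hat f_i:=f_i-\Lambda(1-\zeta^2)-\lambda\zeta^2v\ \leq\ \zeta^2(f_i-\lambda v).
\]
The data $(\zeta^2A_i,\hat f_i)$ satisfy our assumptions with a larger $\Lambda$, and $v$ is a supersolution of $0=\sup_i(\zeta^2A_iv+\hat f_i)$ in $\mR^d$. By Lemma \ref{lem:super},
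\[
 \sup_i(A_i\cS v+f_i)\leq\lambda v+C\kappa\quad\text{on }F .
\]
Let $B=\sup|u|+M+1$. Choose $R$ with $\Omega\subset B_R$ and $B\sup_i\|A_i\psi_R\|_{L^\infty}\leq\lambda m/4$. Let $\kappa<m/8$. Since $v$ is continuous, $|\cS v-v|\leq2\kappa$ on $B_{2R}$ for small $\eps$. Then $u-\cS v-B\psi_R$ is non-positive outside $B_{2R}$ and has a maximum of at least $m-2\kappa$. Any maximum point $x$ lies in $F$. Testing $u$ at $x$ gives
\[
 \lambda m/2\leq\lambda(u-v)(x)\leq C\kappa+\lambda m/4,
\]
which is false for small $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of {\rm(a)}]
This is the stable version of Girsanov's classical example. Choose $\gamma\in(2\theta,\alpha)$. Let $Y$ be an isotropic $\gamma$-stable process in $\mR^2$ started at $0$, let $\nu$ be its L\'evy measure, and let $a(x)=(|x|\wedge1)^{2\theta}$. Since $\mE|Y_r|^{-2\theta}=Cr^{-2\theta/\gamma}$, the clock $T_t=\int_0^ta(Y_r)^{-1}\d r\geq t$ is finite. Both $Y\circ T^{-1}$ and the constant path $0$ solve the martingale problem.
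\end{proof}

In (b) and (c) the last coordinate is called $t$ and moves with unit speed. The remaining coordinates are called $x$, and $X$ is the corresponding process. Fix $0\leq\zeta\in C_c^\infty((\frac12,1))$ with $\int\zeta^2=1$, and put
\[
 t_k=2^{-k},\qquad\zeta_k(t)=2^k\zeta(2^kt)^2,\qquad k\geq k_0,
\]
with $k_0$ large. Stage $k$ is the interval $t_{k+1}\leq t\leq t_k$. It contains the support of $\zeta_k$, and $\int\zeta_k=1$. Started from a point with $t>0$, the process has bounded jump rates, and $X$ is frozen once $t\geq t_{k_0}$. When the starting points tend to the origin, the laws are tight, and all limit points solve the martingale problem from the origin.

\begin{proof}[Proof of {\rm(b)}]
We let asymmetric jumps imitate a Peano drift, as in the drift example of \cite{TTW}. Let $c(x)=\operatorname{sgn}(x)(|x|\wedge1)^\theta$ for $x\in\mR$, and $r_k=2^{-k^2}$. In stage $k$, let $X$ jump by $\pm\rho_k$ at rate $m_k\zeta_k(t)(2\pm c(x))$, where
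\[
 2\rho_km_k(r_{k+1}/2)^\theta=r_k,\qquad4\rho_k^2m_k=2^{-k}(r_{k+1}/2)^2 .
\]
Up to factors $C^k$, we have $\rho_k\approx r_k^{1+\theta}$ and $m_k\approx r_k^{-2\theta}$. Accordingly, set
\[
 \nu=\sum_k8^km_k(\delta_{\rho_ke_1}+\delta_{-\rho_ke_1}),\qquad
 a\bigl((x,t),\pm\rho_ke_1\bigr)=8^{-k}\zeta_k(t)(2\pm c(x)).
\]
Then $\sqrt a$ is uniformly bounded and $\theta$-H\"older. Also $\int|y|^\alpha\nu(\d y)\leq\sum_kC^kr_k^{\alpha(1+\theta)-2\theta}$, which is finite because $\theta<\alpha/(2-\alpha)$.

Suppose $X\geq r_{k+1}$ at the start of stage $k$. During this stage the drift of $X$ is $2\rho_km_k\zeta_kc(X)$, and its martingale part has total variance $4\rho_k^2m_k$. By Doob's inequality, the martingale part stays below $r_{k+1}/2$ in modulus with probability at least $1-2^{-k}$. On this event $X\geq r_{k+1}/2$ throughout the stage, and hence $X\geq r_k$ at its end.

Start from $(\pm r_{k+1},t_{k+1})$ and let $k\to\infty$. We obtain solutions $\mP^\pm$ from the origin with $\mP^\pm(\pm X_1\geq r_{k_0})\geq1-2^{1-k_0}>1/2$. They are distinct.
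\end{proof}

\begin{proof}[Proof of {\rm(c)}]
A jump by one wavelength is invisible to a plane wave, while its compensator acts as a fast shear. We alternate such shears, in the spirit of the mixing example of Depauw \cite{Depauw}.

Here $x\in\mR^2$. Let $e(k)=e_1$ for odd $k$ and $e(k)=e_2$ for even $k$. Let $\psi\in C_b^\infty(\mR)$ satisfy $|\psi|\leq3/2$ and $\psi(r)=r$ on $[-1,1]$. Put
\[
 N_k=2^{k^3},\qquad y_k=\frac{2\pi}{N_k}e(k),\qquad m_k=\frac{N_{k+1}-N_{k-1}}{2\pi},
\]
\[
 \nu=\sum_k2^{k^2}m_k\delta_{y_k},\qquad
 a\bigl((x,t),y_k\bigr)=2^{-k^2}\zeta_k(t)\bigl(2-\psi(x\cdot e(k+1))\bigr).
\]
The stated bounds on $\nu$ and $\sqrt a$ are immediate. On stage $k$, define
\[
 \xi(t)=N_ke(k)+\Bigl(N_{k+1}-2\pi m_k\int_0^t\zeta_k\Bigr)e(k+1),\qquad\vartheta'(t)=4\pi m_k\zeta_k(t).
\]
The values of $\xi$ match at the endpoints of the stages. We take $\vartheta$ continuous, and extend $\xi,\vartheta$ as constants for $t\geq t_{k_0}$. Let $W(x,t)=\exp(\mathrm i\,\xi(t)\cdot x+\mathrm i\vartheta(t))$ for $t>0$. On stage $k$ we have $\xi\cdot y_k=2\pi$, so $D_{y_k}W=0$. For $|x|\leq1$ this gives
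\[
 AW=\p_tW-2\pi\mathrm i\,m_k\zeta_k(t)\bigl(2-x\cdot e(k+1)\bigr)W=0 .
\]

The process $X$ is a martingale with total variance at most $4\sum_km_k|y_k|^2$, which is at most $1/100$ for large $k_0$. Started in $B_{1/2}$, it leaves $B_1$ with probability at most $1/25$. Since $|\xi(t_k)|\to\infty$, there are points $x_k^\pm\to0$ with $W(x_k^\pm,t_k)=\pm1$. By optional stopping, the process started at $(x_k^\pm,t_k)$ satisfies
\[
 |\mE W(X_r,1)\mp1|\leq2/25,\qquad r\geq t_{k_0}.
\]
Letting $k\to\infty$ gives two distinct solutions $\mP^\pm$ from the origin.

For the last claim, let $f(x,t)=\zeta(t-1)\operatorname{Re}W(x,1)$ and $\lambda>0$. Define $u(z)$ and $v(z)$ as the maximum and the minimum of $\mE\int_0^\infty\e^{-\lambda r}f(Y_r)\,\d r$ over all solutions $Y$ from $z\in\mR^3$. The laws $\mP^\pm$ show that $u(0)>0>v(0)$. As in \cite{CK}, $u$ is a subsolution and $v$ is a supersolution of $\lambda u=Au+f$. Indeed, semicontinuity follows from compactness of the solutions starting in a compact set. Conditional laws of solutions are solutions, so under a maximizing law
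\[
 u(z)\leq\mE\Bigl[\int_0^\tau\e^{-\lambda r}f(Y_r)\,\d r+\e^{-\lambda\tau}u(Y_\tau)\Bigr],\qquad\tau>0 .
\]
Replace $u$ by a test function touching it from above at $z$, divide by $\tau$, and let $\tau\to0$. The argument for $v$ is the same.
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
\emph{Step 1: a profile.} We construct a smooth $24$-periodic $F$ on $\mR$ and $c\in(0,1)$ with the following property. For each $s\in\mR$ and each sign, there is an interval $J\subset[1,50]$ of length $c$ such that
\begin{equation}\label{eq:F}
 \pm\Delta_\rho F'(s')\geq0\quad\text{and}\quad|\Delta_\rho F(s')|\geq c\qquad\text{for }\rho\in J,\ |s'-s|\leq c .
\end{equation}
The sets $S^+=\{0,1,2,5\}+8\mZ$ and $S^-=\{3,4,6,7\}+8\mZ$ partition $\mZ$, and $S^\pm+S^\pm=\mZ$. Hence the open sets $U^\pm=S^\pm+(0.1,0.9)$ satisfy $U^\pm+U^\pm=\mR$. Take a smooth $8$-periodic $F_0$ with $|F_0'|\leq1$, $F_0'=\pm1$ on $U^\pm$, and $F_0'=0$ near $\mZ$. Let $F_1$ be the indicator of $[0,8]+24\mZ$, smoothed within the neighborhood of $\mZ$ where $F_0'=0$. Put $F=F_0+\iota F_1$, with $\iota>0$ so small that $|F'|\leq1$.

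Given $s$, write $2s=p+p'$ with $p,p'\in U^\pm$. Consider the three pairs $(p+8l,p'-8l)$, $l=0,1,2$. The sum of the two values of $F_0$ is the same for all of them. The corresponding sums for $F_1$ are integers adding up to $2$, so they are not all equal. We may therefore assume $F(p)+F(p')\neq2F(s)$. Choose $\rho\in[24,48)$ congruent to $p-s$ modulo $24$. Near $(s,\rho)$ we then have $\Delta_\rho F\neq0$ and $\pm\Delta_\rho F'=2\mp2F'\geq0$. Compactness gives \eqref{eq:F}.

\smallskip\noindent\emph{Step 2: the solution.}
Choose $1<q<\gamma<\alpha$ and $d$ with $q^d>3/2$. If $\alpha>3/2$, we can take $d=1$. Let $P_k=2^{-\lfloor q^k\rfloor}$, and read the index of the basis vector $e_k$ modulo $d$. For large $k_0$, the function
\[
 v(x):=\sum_{k\geq k_0}2^{-k}F(x\cdot e_k/P_k)
\]
is continuous and periodic, with $\operatorname{osc}v\leq1$.

Let $0<h=|x-x'|\leq cP_{k_0}$, and choose $k$ with $cP_{k+1}<h\leq cP_k$. Apply \eqref{eq:F} at $s=x\cdot e_k/P_k$, with the sign of $(x-x')\cdot e_k$. Pick $\rho\in J$ with $\rho P_k\in24P_{k+d}\mZ$, and put $y=\rho P_ke_k$. Finer terms of the series, and terms in other coordinates, do not contribute to $\Delta_yv$. The coarser terms contribute a function of $C^1$ norm $O(P_k^2P_{k-d}^{-3})=o(2^{-k})$. Hence
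\begin{equation}\label{eq:v}
 \Delta_yv(x)-\Delta_yv(x')\geq-o(2^{-k})\,h,\qquad|\Delta_yv(x)|\geq c\,2^{-k-1}.
\end{equation}
Define
\[
 L_{xx'}\varphi(z):=\Bigl(2+\operatorname{sgn}(\Delta_yv(x))\sin\frac{(z-x')\cdot(x-x')}{h}\Bigr)P_k^{-\gamma}\Delta_y\varphi(z).
\]
These operators have L\'evy measures $P_k^{-\gamma}(\delta_y+\delta_{-y})$ and smooth rates in $[1,3]$. They form an admissible family because $\gamma<\alpha$. By \eqref{eq:v} and $q<\gamma$, for large $k_0$,
\[
 L_{xx'}v(x)-L_{xx'}v(x')\geq c'2^{-k}P_{k+1}P_k^{-\gamma}\geq2 .
\]
So the constant $f_{xx'}:=v(x')-L_{xx'}v(x')$ satisfies
\begin{equation}\label{eq:pair}
 (L_{xx'}v+f_{xx'})(x)\geq v(x)+1,\qquad(L_{xx'}v+f_{xx'})(x')=v(x').
\end{equation}
If $|x-x'|>cP_{k_0}$, we obtain \eqref{eq:pair} with $L_{xx'}=0$ and a uniformly Lipschitz $f_{xx'}$ of oscillation at most $2$.

\smallskip\noindent\emph{Step 3: the equation.}
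Let $I^+$ and $I^-$ be the sets of points where $v$ is touched globally from above, respectively from below, by a function in $C_b^\infty$. Both are non-empty. They are disjoint: at a common point we would have $\Delta_yv(x)=O(|y|^2)$, contrary to \eqref{eq:v}. Set
\[
 H\varphi:=\sup_{x\in I^+}\inf_{x'\in I^-}(L_{xx'}\varphi+f_{xx'}).
\]
If $v-\varphi$ has a global maximum at $x$, then $x\in I^+$, and \eqref{eq:pair} gives $H\varphi(x)\geq v(x)+1$. If it has a global minimum at $x'$, then $x'\in I^-$, and \eqref{eq:pair} gives $H\varphi(x')\leq v(x')$. For each fixed $\varphi$, the functions $L_{xx'}\varphi$ are uniformly bounded, and $\operatorname{osc}f_{xx'}\leq2$. So these two inequalities also show that $\sup\inf f_{xx'}$ is bounded. Finally, they show that $v+\tau$ is a viscosity solution of $u=Hu$ for every $\tau\in[0,1]$.
\end{proof}

\end{document}
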